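# A short proof of the surrogate theorem for density ridges

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a distribution on a compact manifold is blurred by Gaussian noise of small scale $\sigma$, the resulting density has a ridge that is close to the manifold and topologically similar to it. This is the surrogate theorem of Genovese, Perone-Pacifico, Verdinelli and Wasserman [*Ann. Statist.* **42** (2014) 1511–1545]. We prove it using Federer's reach inequality, one application of dominated convergence and Brouwer's fixed point theorem. The argument treats the density and the log-density together. It needs only a $C^2$ manifold and a continuous mixing density, and it gives the sharp order $\sigma^2$ in place of $\sigma^2\log(1/\sigma)$. For the log-density, the theorem holds in every tube of fixed radius smaller than the reach. An example shows that it can fail when the radius equals the reach.

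*Key words and phrases.* Ridges, manifold learning, reach, Gaussian mixtures.

## 1. Introduction

Point clouds are often modeled as noisy measurements of a low-dimensional manifold $M$. Under Gaussian noise, recovering $M$ itself is a deconvolution problem, and the rates are logarithmic. Genovese, Perone-Pacifico, Verdinelli and Wasserman (2014), henceforth GPVW, proposed estimating the *ridge* of the noisy density instead, which can be done at a polynomial rate. The proposal rests on their surrogate theorem (their Theorem 7), which says that for small noise the ridge reproduces both the position and the shape of $M$.

The purpose of this paper is to give a short proof of that theorem. Informally, the results are as follows.

- *Surrogate* (Theorem 3). Near $M$, the ridge satisfies the regularity conditions of GPVW, lies within Hausdorff distance $O(\sigma^2)$ of $M$, and has small dilations that deformation retract onto $M$. This holds for both the density and its logarithm.
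- *Stability and estimation* (Section 5). The other two principal results of GPVW follow from a brief minimization argument. Theorem 3 does not depend on this section.
- *Sharpness* (Section 6). The order $\sigma^2$ cannot be improved. GPVW state the log-density version in the tube whose radius equals the reach. That endpoint is false in general, and we prove the result for every smaller radius.

The original proof has three components. An appendix truncates the Gaussian integral and estimates the density and three of its derivatives term by term. An analysis of the integral curves of the projected gradient produces ridge points. A sampling theorem for sets of positive $\mu$-reach supplies the topology.

The proof of Theorem 3 uses none of these. The derivatives of the density are moments of the hidden point given the noisy one, and only the *normal* components of those moments require a rate. Federer's inequality provides that rate pointwise, before any integration. For everything else, a limit with no error term suffices. The estimates combine into one inequality, (7) below. It confines the ridge to a thin tube, and by Brouwer's theorem it also puts a ridge point in every normal fiber.

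*Related work.* The definition of a ridge used here goes with the subspace constrained mean shift algorithm of Ozertem and Erdogmus (2011). Our fixed point map is one step of that algorithm, projected onto a fiber. Mohammed and Narayanan (2017) show that the ridge of a log kernel density estimator approximates a uniformly sampled manifold. They rely on a quantitative implicit function argument of Fefferman, Mitter and Narayanan (2016).

Small-noise expansions with explicit remainders are given by Li and Yao (2026), for uniform measures on $C^3$ manifolds, and by Chen, Li and Yao (2026), for $C^6$ manifolds. Brosse and Dalalyan (2026) treat boundaries and corners. Our proof avoids such expansions.

We claim no priority for the order $\sigma^2$. It appears in the manifold fitting results of Fefferman, Ivanov, Lassas and Narayanan (2019) and of Li and Yao (2026), who also relate it to ridges. The preprint *Manifold fitting by log-density ridges under Gaussian noise* (2026) studies the closely related sample problem with $\sigma_n\to0$ and a continuous mixing density. We have seen only part of its introduction and so cannot compare proofs.

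Several tools are borrowed. The moment identities are forms of Tweedie's formula [Efron (2011)]. Treating the density and its logarithm through a rank-one change of a covariance matrix follows Zhai, Chen and Yao (2023). Lemma 1 adapts the fiber argument of Niyogi, Smale and Weinberger (2008), Lemma 2 is a form of the theorem of Davis and Kahan (1970), and Lemma 4 is the leading term of Laplace's method. All three lemmas are proved below.

The letters $c$ and $C$ stand for positive constants that may change from line to line.

## 2. Model and ridges

Fix $0<d<D$. Let $M\subset\mathbb R^D$ be a compact $d$-dimensional $C^2$ submanifold without boundary. Let $W$ be a probability measure on $M$ with a continuous, positive density $w$ with respect to volume. (GPVW take $M$ smooth and $w$ twice differentiable.) Adding Gaussian noise to a draw from $W$ gives the density

$$
p_\sigma(x)=\int_M\phi_\sigma(x-z)\,dW(z),\qquad \phi_\sigma(u)=(2\pi\sigma^2)^{-D/2}e^{-\|u\|^2/(2\sigma^2)}.
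$$

### 2.1. Definition of ridges

Let $f$ be a $C^3$ function with gradient $g$, Hessian $H$ and array of third derivatives $H'$. Let $\lambda_1\ge\dots\ge\lambda_D$ be the eigenvalues of $H$. Where $\lambda_d>\lambda_{d+1}$, let $L$ be the orthogonal projector onto the span of the eigenvectors for $\lambda_{d+1},\dots,\lambda_D$. It is a smooth function of $H$. Put $L^\perp=I-L$ and $G=Lg$. The *ridge* of $f$ is

$$
R=\{x: G(x)=0,\ \lambda_{d+1}(x)<0\}.
$$

### 2.2. Regularity conditions

Write $d_S(x)$ for the distance from $x$ to a set $S$, and $S\oplus\delta=\{x:d_S(x)\le\delta\}$. The conditions of GPVW require that, for some $\beta,\delta>0$, the following inequalities hold on $R\oplus\delta$:

$$
\lambda_{d+1}<-\beta,\qquad \lambda_d-\lambda_{d+1}>\beta, \tag{A1}
$$

$$
\|L^\perp g\|\,\|H'\|_{\max}<\frac{\beta^2}{2D^{3/2}}. \tag{A2}
$$

Here $\|\cdot\|_{\max}$ is the largest absolute entry, and $\|\cdot\|$ is the Euclidean or operator norm. In the surrogate theorem, these conditions are part of the conclusion.

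## 3. Technical background

### 3.1. Distance and reach

For compact sets, $\mathsf{Haus}(S,S')$ is the least $\varepsilon$ with $S\subset S'\oplus\varepsilon$ and $S'\subset S\oplus\varepsilon$. The *reach* $\kappa\in(0,\infty)$ of $M$ is the largest number such that every $x$ with $d_M(x)<\kappa$ has a unique nearest point in $M$.

For $a\in M$, let $T$ and $N=I-T$ be the projectors onto the tangent and normal spaces at $a$. Theorem 4.18 of Federer (1959) gives

$$
\|N(z-a)\|\le\frac{\|z-a\|^2}{2\kappa}\qquad\text{for all }a,z\in M. \tag{1}
$$

Let $x=a+v$, where $v$ is normal at $a$ and $\|v\|<\kappa$. For $z\in M$, put

$$
q(z)=\|x-z\|^2-\|v\|^2=\|z-a\|^2-2\langle v,z-a\rangle .
$$

By (1),

$$
\Bigl(1-\frac{\|v\|}{\kappa}\Bigr)\|z-a\|^2\le q(z)\le\Bigl(1+\frac{\|v\|}{\kappa}\Bigr)\|z-a\|^2. \tag{2}
$$

In particular, $a$ is the nearest point of $M$ to $x$. Conversely, every $x$ with $d_M(x)<\kappa$ has this form, and $a$ depends continuously on $x$ by uniqueness and compactness. From now on, $a,v,T,N$ refer to this decomposition of $x$.

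### 3.2. Topology of dilations

GPVW call a set *nearly homotopic* to $M$ if it is homotopy equivalent to $M\oplus\delta$ for all small $\delta>0$. For $\delta<\kappa$, the maps $x\mapsto a+(1-t)v$, $0\le t\le1$, deformation retract $M\oplus\delta$ onto $M$. Hence any set that deformation retracts onto $M$ is nearly homotopic to $M$.

**Lemma 1.** *Let $S$ be compact, $0<\varepsilon\le\kappa/8$ and $\mathsf{Haus}(S,M)\le\varepsilon/4$. Then $S\oplus\varepsilon$ deformation retracts onto $M$.*

*Proof.* We have $M\oplus\frac34\varepsilon\subset S\oplus\varepsilon\subset M\oplus\frac54\varepsilon$. Let $x=a+\ell u\in S\oplus\varepsilon$, where $u$ is a unit normal and $\ell=d_M(x)$. To use the retraction above, we must show that $a+tu\in S\oplus\varepsilon$ for $0\le t\le\ell$. This is clear for $t\le\frac34\varepsilon$.

Choose $s\in S$ with $\|x-s\|\le\varepsilon$, and $z\in M$ with $\|s-z\|\le\varepsilon/4$. Then $\|z-a\|\le\frac52\varepsilon$, so (1) gives

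$$
\langle u,s-a\rangle\le\frac\varepsilon4+\frac{25\varepsilon^2}{8\kappa}<\frac34\varepsilon .
$$

Thus $\|a+tu-s\|$ increases for $t\ge\frac34\varepsilon$. For $\frac34\varepsilon\le t\le\ell$ it is therefore at most $\|x-s\|\le\varepsilon$. ∎

### 3.3. Matrix perturbation

**Lemma 2.** *Let $A$ be symmetric and $\gamma>0$. Suppose that $u^\top Au\ge s+\gamma$ for unit tangent vectors $u$, and $u^\top Au\le s$ for unit normal vectors $u$. Then $\lambda_d(A)\ge s+\gamma$ and $\lambda_{d+1}(A)\le s$. Moreover, the projector $L$ for the $D-d$ smallest eigenvalues of $A$ satisfies*

$$
\|L-N\|\le\sqrt{2D}\,\|TAN\|/\gamma .
$$

*Proof.* The eigenvalue bounds follow from the min–max principle. Let $u$ be a unit eigenvector with eigenvalue $\lambda\le s$. Then $T(A-\lambda I)Tu=-TANu$. Taking the inner product with $Tu$ gives $\gamma\|Tu\|\le\|TAN\|$. Summing over an orthonormal eigenbasis $(u_i)$ of the range of $L$,

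$$
\|L-N\|^2\le\operatorname{tr}\bigl[(L-N)^2\bigr]=2\operatorname{tr}(TL)=2\sum_i\|Tu_i\|^2\le 2D\|TAN\|^2/\gamma^2 . \qquad∎
$$

## 4. Ridges as surrogates

Fix $0<\alpha<1$. We consider two cases.

| Case | $f$ | $r_\sigma$ | $\beta$ |
|---|---|---|---|
| density | $p_\sigma$ | $\alpha\sigma$ | $c\,\sigma^{-(D-d+2)}$ |
| log-density | $\log p_\sigma$ | $\alpha\kappa$ | $c\,\sigma^{-2}$ |

Let $R_\sigma$ be the ridge of $f$, let $M_\sigma=M\oplus r_\sigma$, and let $R^*_\sigma=R_\sigma\cap M_\sigma$.

**Theorem 3 (Surrogate theorem).** *In both cases there are constants $c,C_0>0$, depending only on $M$, $w$ and $\alpha$, such that for all small $\sigma>0$:*

1. *The inequalities (A1) and (A2) hold on all of $M_\sigma$, which contains $R_\sigma^*\oplus(r_\sigma/2)$.*
2. *$\mathsf{Haus}(M,R^*_\sigma)\le C_0\sigma^2$.*
3. *If $4C_0\sigma^2\le\varepsilon\le\kappa/8$, then $R^*_\sigma\oplus\varepsilon$ deformation retracts onto $M$, and so is nearly homotopic to $M$.*

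**Remark.** GPVW state part 2 with the bound $O(K_\sigma^2)$ and part 3 with $\varepsilon=CK_\sigma^2$, where $K_\sigma^2$ is a constant multiple of $\sigma^2\log(1/\sigma)$. Both statements follow. Like theirs, our theorem is stated without background clutter. Uniform clutter on a fixed neighborhood of $M$ only rescales $p_\sigma$ and adds a constant near $M$, so it does not affect the density case.

The proof uses one preliminary result. For $x=a+v\in M\oplus\alpha\kappa$, let $Z$ have the law $\phi_\sigma(x-z)\,dW(z)/p_\sigma(x)$. This is the law of the hidden point given the observation $x$. Define

$$
U=\frac{Z-a}{\sigma},\qquad m=\mathbb E\,U,\qquad \Sigma=\operatorname{Cov}(U).
$$

**Lemma 4.** *As $\sigma\to0$, uniformly in $x\in M\oplus\alpha\kappa$:*

1. *$p_\sigma(x)\asymp\sigma^{d-D}e^{-\|v\|^2/(2\sigma^2)}$.*
2. *$\mathbb E\|U\|^4=O(1)$.*
3. *The mean $m$ and the third central moments of $U$ tend to $0$.*
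4. *$u^\top\Sigma u\ge(1+\|v\|/\kappa)^{-1}-o(1)$ for all unit tangent vectors $u$ at $a$.*

*Proof.* By compactness, it suffices to prove the claims along sequences on which $\sigma\to0$ and $(a,v,u)\to(a_*,v_*,u_*)$. For a polynomial $h$, put

$$
I(h)=\sigma^{-d}\int_M h\Bigl(\frac{z-a}{\sigma}\Bigr)e^{-q(z)/(2\sigma^2)}\,dW(z).
$$

Then $\mathbb E\,h(U)=I(h)/I(1)$ and $p_\sigma(x)=(2\pi)^{-D/2}\sigma^{d-D}e^{-\|v\|^2/(2\sigma^2)}I(1)$.

Near $a_*$, write $M$ as a graph over its tangent space $E$ at $a_*$. This gives a $C^2$ chart $\zeta$ on a closed ball about $0$ in $E$, with $\zeta(0)=a_*$, $\zeta'(0)t=t$ and

$$
\|s-s'\|\le\|\zeta(s)-\zeta(s')\|\le C\|s-s'\|.
$$

By (2), the part of $M$ outside the chart contributes $O(e^{-c/\sigma^2})$ to $I(h)$.

Inside the chart, write $a=\zeta(s)$, where $s\to0$, and substitute $z=\zeta(s+\sigma t)$. For fixed $t$,

$$
z-a=\sigma\zeta'(s)t+\tfrac12\sigma^2\zeta''(0)[t,t]+o(\sigma^2).
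$$

Since $v$ is orthogonal to $\zeta'(s)t$, it follows that

$$
\frac{z-a}{\sigma}\to t,\qquad \frac{q(z)}{\sigma^2}\to Q(t):=\|t\|^2-\langle v_*,\zeta''(0)[t,t]\rangle .
$$

The product of $w$ and the Jacobian of $\zeta$ is bounded and tends to $w(a_*)$. By (2), the integrand is at most $C(1+\|t\|)^{\deg h}e^{-(1-\alpha)\|t\|^2/2}$ in absolute value. Dominated convergence gives

$$
I(h)\to w(a_*)\int_E h(t)\,e^{-Q(t)/2}\,dt .
$$

Again by (2), the quadratic form $Q$ satisfies $(1-\alpha)\|t\|^2\le Q(t)\le(1+\|v_*\|/\kappa)\|t\|^2$. So $I(1)$ has a finite positive limit. Also, all moments of $U$ converge to those of a centered Gaussian on $E$ whose variance in each unit direction of $E$ is at least $(1+\|v_*\|/\kappa)^{-1}$. The four claims follow. ∎

*Proof of Theorem 3.* All estimates are uniform in $x\in M_\sigma$. Put

$$
b=v/\sigma,\qquad Y=(Z-x)/\sigma=U-b,\qquad y=\mathbb E\,Y=m-b .
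$$

Let $(\theta,\rho)=(1,p_\sigma(x))$ for the density and $(\theta,\rho)=(0,1)$ for the log-density. In both cases $\theta\|b\|\le\alpha$. Differentiating under the integral sign gives

$$
g=\frac{\rho}{\sigma}\,y,\qquad H=\frac{\rho}{\sigma^2}(A-I),\qquad H'=\frac{\rho}{\sigma^3}\,J,\qquad\text{where }A=\Sigma+\theta yy^\top. \tag{3}
$$

For the density, $J_{ijk}=\mathbb E[Y_iY_jY_k-\delta_{ij}Y_k-\delta_{ik}Y_j-\delta_{jk}Y_i]$. For the log-density, $J$ is the array of third central moments of $U$.

Inequality (1) says that $\|NU\|\le\sigma\|U\|^2/(2\kappa)$. Hence $\mathbb E\|NU\|^2=O(\sigma^2)$ by part 2 of Lemma 4. Since $\Sigma N=\mathbb E[(U-m)(NU)^\top]$, the Cauchy–Schwarz inequality gives

$$
\|Nm\|=O(\sigma),\qquad\|\Sigma N\|=O(\sigma). \tag{4}
$$

*Step 1: the eigengap.* For unit normal $u$, (4) gives $u^\top Au\le\theta\alpha^2+o(1)$. For unit tangent $u$, we have $u^\top Au\ge u^\top\Sigma u$. By part 4 of Lemma 4, this is at least $1-o(1)$ for the density and $\frac12-o(1)$ for the log-density.

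For small $\sigma$, Lemma 2 therefore applies with $\gamma=(1-\alpha^2)/3$, and gives

$$
\lambda_d(A)-\lambda_{d+1}(A)\ge\gamma,\qquad\lambda_{d+1}(A)\le1-\gamma .
$$

By (3) and part 1 of Lemma 4, (A1) holds on $M_\sigma$ with the stated $\beta$, and $\beta\asymp\rho/\sigma^2$. In particular,

$$
R^*_\sigma=\{x\in M_\sigma: Ly=0\}, \tag{5}
$$

and this set is compact.

Since $Tb=0$, we have $TAN=T\Sigma N+\theta(Tm)(Nm-b)^\top$. So Lemma 2, (4) and $m\to0$ also give

$$
\|L-N\|\le C\bigl(\sigma+\theta\|m\|\,\|b\|\bigr)=o(1). \tag{6}
$$

*Step 2: the Hausdorff distance.* Write $b+NLy=Nm+N(L-N)(m-b)$. By (4), (6) and $m\to0$,

$$
\|b+NLy\|\le\|Nm\|+\|L-N\|\,\|m\|+\|L-N\|\,\|b\|\le C\sigma+o(1)\|b\| .
$$

Multiplying by $\sigma$, we obtain a constant $C_0$ such that, for all small $\sigma$,

$$
\|v+\sigma NLy\|\le\tfrac12\bigl(C_0\sigma^2+\|v\|\bigr)\qquad\text{on }M_\sigma . \tag{7}
$$

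If $x\in R_\sigma^*$, then $Ly=0$, and (7) gives $d_M(x)=\|v\|\le C_0\sigma^2$.

Conversely, fix $a\in M$. Let $B$ be the closed ball of radius $C_0\sigma^2$ in the normal space at $a$. For small $\sigma$ we have $a+B\subset M_\sigma$. By (7), the continuous map

$$
v\mapsto v+\sigma N L(a+v)\,y(a+v)
$$

sends $B$ into itself, so it has a fixed point by Brouwer's theorem. At that point $NLy=0$, and hence $Ly=(L-N)Ly$. Since $\|L-N\|<1$, this forces $Ly=0$. By (5), we have found a point of $R^*_\sigma$ within $C_0\sigma^2$ of $a$.

This proves part 2. It also shows that $R_\sigma^*\oplus(r_\sigma/2)\subset M_\sigma$ for small $\sigma$.

*Step 3: condition (A2).* By (3) and $\beta\asymp\rho/\sigma^2$, it suffices to show that $\|L^\perp y\|\,\|J\|_{\max}\to0$. Since $L^\perp y=Tm-(L-N)y$,

$$
\|L^\perp y\|\le\|m\|+\|L-N\|\,\|y\| .
$$

For the density, $y$ is bounded, so $\|L^\perp y\|=o(1)$ by (6), while $J=O(1)$ by part 2 of Lemma 4. For the log-density, $\|L-N\|=O(\sigma)$ and $\|y\|=O(1/\sigma)$, so $\|L^\perp y\|=O(1)$, while $J=o(1)$ by part 3 of Lemma 4. This completes part 1.

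*Step 4: topology.* Part 3 follows from part 2 and Lemma 1. ∎

## 5. Stability and estimation

Conditions (A1) and (A2) are what make a ridge estimable. The reason is that they bound the distance to the ridge by a multiple of $\|G\|$. GPVW, and under other hypotheses Qiao (2026), obtain such a bound by following the flow of $G$. Here we combine the derivative computation from Lemma 3 of GPVW with the penalization device of Ekeland (1974), so that no flow is needed.

**Lemma 5.** *If (A1) and (A2) hold on the closed ball of radius $r$ about $x$, and $\|G(x)\|<\beta r/2$, then $d_R(x)\le2\|G(x)\|/\beta$.*

*Proof.* Let $z$ minimize $\|G(z)\|+\frac\beta2\|z-x\|$ over the ball. Comparison with $x$ gives $\|z-x\|\le2\|G(x)\|/\beta<r$. It remains to show that $G(z)=0$.

Suppose not, and let a dot denote the derivative at $z$ in the direction $u=G(z)/\|G(z)\|$. Differentiating $L^2=L$ gives $L\dot LL=0$. Differentiating $LH=HL$ gives $\dot L_{ij}=\dot H_{ij}/(\lambda_i-\lambda_j)$ for $j\le d<i$, in an eigenbasis of $H$. Hence, with $\|\cdot\|_F$ the Frobenius norm,

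$$
\|L\dot LL^\perp\|\le\|\dot H\|_F/\beta\le D^{3/2}\|H'\|_{\max}/\beta .
$$

Since $Lu=u$, the derivative of $\|G\|$ in the direction $u$ is

$$
u^\top Hu+u^\top L\dot LL^\perp g<-\beta+\beta/2=-\beta/2 .
$$

The penalty grows at rate at most $\beta/2$, so $z$ is not a minimizer, a contradiction. ∎

**Theorem 6 (Stability).** *Let $p$ and $\tilde p$ be $C^3$. Suppose that the ridge $R$ of $p$ is nonempty and compact, and that (A1) and (A2) hold on $S=R\oplus\delta$. Let $\tilde R^*$ be the part of the ridge of $\tilde p$ in $S$. Let $\psi$ and $\Psi$ be the $C^2$ and $C^3$ norms of $p-\tilde p$ on $S$. If $\Psi$ is small enough, then $\tilde p$ satisfies (A1) and (A2) on $S$, and $\mathsf{Haus}(R,\tilde R^*)\le C\psi/\beta$.*

*Proof.* Strict inequalities between continuous functions on a compact set survive small perturbations, which gives the first claim. Since $L$ is a smooth function of $H$ where the eigengap holds, $\|G-\tilde G\|\le C\psi$ on $S$.

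If $x\in R$, then $\|\tilde G(x)\|\le C\psi$, and we apply Lemma 5 to $\tilde p$ with $r=\delta$. If $x\in\tilde R^*$, then $\|G(x)\|\le C\psi$. Now $\|G\|$ has a positive minimum on the compact set $\{\delta/2\le d_R\le\delta\}$, so $d_R(x)<\delta/2$ for small $\psi$. We then apply Lemma 5 to $p$ with $r=\delta/2$. ∎

The estimation theorem follows from the same two external results that GPVW use.

First, suppose in addition that $p$ is a density with bounded continuous derivatives through order five. Let $\hat p$ be a kernel estimator with bandwidth $h$, based on $n$ independent observations. Take a symmetric $C^3$ probability kernel with finite variance whose derivatives through order three are bounded, integrable and generate VC-type classes, such as the Gaussian. If $h\to0$ and $nh^D/\log n\to\infty$, the derivatives of order $k\le3$ have uniform error

$$
O(h^2)+O_P\Bigl(\sqrt{\log n/(nh^{D+2k})}\Bigr)
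$$

[Giné and Guillou (2002); Arias-Castro, Mason and Pelletier (2016)]. For $h\asymp(\log n/n)^{1/(D+8)}$, this gives $\psi=O_P(h^2)$ and $\Psi=O_P(h)$. By Theorem 6, the part $\hat R^*$ of the estimated ridge in $R\oplus\delta$ satisfies

$$
e_n:=\mathsf{Haus}(R,\hat R^*)=O_P\bigl((\log n/n)^{2/(D+8)}\bigr).
$$

Second, suppose that $R$ has $\mu$-reach $\tau>0$ in the sense of Chazal, Cohen-Steiner and Lieutier (2009). Their Theorem 4.6 concerns any compact set at Hausdorff distance $e<\mu^2\tau/(5\mu^2+12)$ from $R$. It states that the dilation of that set by $\varepsilon>0$ is nearly homotopic to $R$ whenever $4e/\mu^2\le\varepsilon<\tau-3e$. With probability tending to one, this applies to $\hat R^*$ with $e=e_n$.

## 6. Examples

In both examples $D=2$, $d=1$ and $w$ is constant.

**Example 1 (the order $\sigma^2$ is attained).** Let $M$ be the unit circle. By symmetry, the eigenvectors of $H$ are radial and tangential, so (6) forces $L=N$. At a point of $R^*_\sigma$ we therefore have $Ny=0$, that is, $v=\mathbb E\,N(Z-a)$. On the unit circle, $N(z-a)=-\frac12\|z-a\|^2a$. By part 4 of Lemma 4,

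$$
\|v\|=\tfrac12\sigma^2\,\mathbb E\|U\|^2\ge\bigl(\tfrac12-o(1)\bigr)\sigma^2 .
$$

**Example 2 (the radius $\kappa$ is not allowed).** Let $M$ be the union of the circles of radii $1$ and $3$ about the origin, so that $\kappa=1$. Write $\log p_\sigma(x)=F(\|x\|)$ and $k(s)=F'(s)/s$. At radius $s$, the gradient is radial. The Hessian has tangential eigenvalue $k(s)$ and radial eigenvalue $F''(s)=k(s)+sk'(s)$.

By (3) and Lemma 4, $\sigma^2g=-v+o(1)$ on $M\oplus\frac12$. Hence $k(3/2)<0<k(5/2)$ for small $\sigma$. Applying the mean value theorem between $3/2$ and the next zero of $k$, we find an open subinterval of $(3/2,5/2)$ on which $k<0$ and $k'>0$. Choose $s\ne2$ in it.

At radius $s$, the smaller eigenvalue is the tangential one, and it is negative. The whole circle of radius $s$ therefore lies in the ridge of $\log p_\sigma$. Its distance from $M$ is strictly between $1/2$ and $1$. Thus

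$$
\mathsf{Haus}\bigl(M,R_\sigma\cap(M\oplus\kappa)\bigr)\ge\tfrac12
$$

for all small $\sigma$, whether the tube is taken to be open or closed. So the restriction to radii $\alpha\kappa$ with $\alpha<1$ is a necessary correction to the original log-density statement.

## 7. Conclusion

The surrogate theorem rests on two facts about the hidden point given the observation. On the scale $\sigma$ it is asymptotically a centered Gaussian in the tangent space, and its normal displacement is of order $\sigma^2$. The first fact is needed only as a limit, and the second comes directly from the reach.

Because Lemma 4 is proved by compactness, we obtain no explicit threshold for $\sigma$. As in GPVW, $M$ and $w$ are held fixed. A version that is uniform over a class of models would require uniform control of quantities such as the moduli of continuity of $w$ and of the curvature.
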